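# Arbitrarily sharp a posteriori error estimates with optimal memory for non-hierarchical Galerkin methods for parabolic problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cangiani, Georgoulis and Sutton proved a posteriori upper bounds in $L^\infty(L^2)$ and $L^2(H^1)$ for inconsistent Galerkin methods whose spaces on different time-steps are unrelated. We replace these by two-sided estimates which hold for every such scheme, with no logarithmic factor and no condition linking the meshes or the time-steps. For finite element and virtual element methods we then construct a computable estimator whose effectivity is, up to oscillation, as close to one as prescribed. The history of the computation enters only through one copy of the error equation, solved at spatial resolution $\sqrt\tau$, where $\tau$ is the time-step. This requires $O(\tau^{-d/2})$ stored numbers in dimension $d$, and we prove that no estimator of bounded effectivity can store fewer.

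## 1. Introduction

An adaptive method for an evolution problem is steered by a computable estimate of its error. An upper bound certifies the result, while a lower bound ensures that effort is not spent on errors which are not there. Ideally the *effectivity*, the ratio of the estimate to the error, is close to one however the mesh is modified.

For parabolic problems, upper bounds in $L^\infty(L^2)$ go back to the duality arguments of Eriksson and Johnson [11] and the elliptic reconstruction of Makridakis and Nochetto [19]; see also [18, 23]. Cangiani, Georgoulis and Sutton [3, Theorem 3.12] proved upper bounds in $L^\infty(L^2)$ and $L^2(H^1)$ for inconsistent schemes with arbitrary transfer operators and *non-hierarchical* spaces, as found in moving mesh and virtual element methods. Their $L^\infty(L^2)$ bound requires an estimator for the time derivative of the reconstruction error across two meshes. Both bounds accumulate norms of step-wise indicators. Errors caused by mesh modification can indeed build up [10], but they can also cancel, and norms do not distinguish these cases.

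Lower bounds are known for norms containing the time derivative of the error [25, 12], and for certain energy-type norms [14]. Ern, Smears and Vohralík [13] bound their estimator by the $L^2(H^1)$ error plus the temporal jumps, assuming $h^2\lesssim\tau$ and a shape-regular common refinement of consecutive meshes. Smears [21] removes the jumps for the energy norm on a fixed mesh, again with $h^2\lesssim\tau$. Karch [17] shows that a single refinement can make a standard temporal indicator overestimate by a factor of order $\tau^{-1}$. Effectivities near one have been obtained by solving an equation for the error, in asymptotic regimes with smooth solutions [1, 7].

We prove three results, each for both norms of [3].

1. **Two-sided estimates** (Theorem 3.8). For an arbitrary sequence of approximations, the error is equivalent, up to oscillation, to the sum of two terms. The first consists of elliptic reconstruction errors. The second comes from solving the error equation in a coarse *background space*. No time derivative estimator, convexity or elliptic regularity is needed.

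2. **Effectivity close to one** (Theorem 4.5 and Corollary 5.1). For finite element and virtual element methods on arbitrary sequences of regular meshes of a convex polytope, we compute the error itself to any prescribed relative accuracy, up to oscillation. No saturation assumption is made. The number of auxiliary unknowns is proportional to $\sum_n(\#\mathcal T^n+\tau_n^{-d/2})$, where $\mathcal T^n$ is the mesh on step $n$.

3. **Optimal memory** (Theorem 6.2). Every estimator of bounded effectivity must carry at least $c\tau^{-d/2}$ numbers from step to step. Estimators built from finitely many running norms have worst-case effectivity at least $c\tau^{-d/(d+2)}$.

The logarithm familiar from duality arguments comes from integrating the kernel $(t-s)^{-1}$. Our background spaces lie in the domain of the elliptic operator and approximate to an order slightly above two. This replaces the kernel by $(t-s)^{-1-\delta}$, and allows us to use only $L^2$ information about the error. Arbitrary time-steps are handled by tying the background resolution to geometric means of later steps. The second result is a parabolic counterpart of the theorem of Dörfler and Nochetto [9] that small oscillation implies saturation.

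Section 2 fixes the notation and Section 3 contains the abstract estimates. Sections 4 and 5 apply them to finite element and virtual element methods. The lower bound on memory is proved in Section 6, and Section 7 records what remains open.

## 2. Model problem and notation

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded domain. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2=L^2(\Omega)$, and also use $\|\cdot\|$ for the operator norm. Let
$$\mathcal Lv=\nabla\cdot(\kappa\nabla v)-\gamma v,\qquad a(v,w)=(\kappa\nabla v,\nabla w)+(\gamma v,w),$$
where $\kappa$ is symmetric, bounded and uniformly positive definite, and $0\le\gamma\in L^2$. We equip $V=H^1_0(\Omega)$ with the norm $\|v\|_V=a(v,v)^{1/2}$. Let $A$ be the positive self-adjoint operator associated with $a$, and let $S(t)=e^{-tA}$. Given $u_0\in L^2$ and $f\in L^2(0,T;L^2)$, the model problem is
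$$u'+Au=f\quad\text{in }(0,T),\qquad u(0)=u_0.$$

For $\tau>0$ we use the norm
$$K_\tau(v)^2=\min_{w\in V}\big(\|v-w\|^2+\tau\|w\|_V^2\big)=\big(\tau A(I+\tau A)^{-1}v,v\big).$$
It increases with $\tau$, and it is bounded by both $\|v\|$ and $\sqrt\tau\|v\|_V$. The spectral theorem gives
$$\tfrac12K_\tau(v)^2\le\int_0^\tau\|S(s)v\|_V^2\,ds\le K_\tau(v)^2,\qquad \sqrt\tau\,\|S(\tau)v\|_V\le K_\tau(v).\tag{2.1}$$

For a finite-dimensional space $X\subset V$, let $P_X$ and $R_X$ be the $L^2$ and Ritz projections. Let $A_X$ be the operator induced by $a$ on $X$, and put $S_X(t)=e^{-tA_X}P_X$. The following estimates are classical; compare [24, Chapter 3].

**Lemma 2.1** (Semidiscrete Galerkin approximation). *Let $v'+Av=g\in L^2(0,r;V')$, and let $v_X$ be the semidiscrete Galerkin approximation with $v_X(0)=P_Xv(0)$. Then*
$$\|v-v_X\|_{L^2(0,r;V)}\le2\|v-P_Xv\|_{L^2(0,r;V)}.\tag{2.2}$$
*If $v\in C^1((0,r];V)$, then with an absolute constant $C$,*
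$$\|(v-v_X)(r)\|\le C\sup_{0<s\le r}\big(\|(I-R_X)v(s)\|+s\|(I-R_X)v'(s)\|\big).\tag{2.3}$$

*Proof.* The function $\xi=P_Xv-v_X$ satisfies $\xi'+A_X\xi=A_XP_X(I-R_X)v$ and $\xi(0)=0$. Testing with $\xi$ turns the right-hand side into $a(P_Xv-v,\xi)$, which gives (2.2). Moreover,
$$\xi(r)=\int_0^rA_XS_X(r-s)(I-R_X)v(s)\,ds.$$
On $(0,r/2)$ use $\|A_XS_X(r-s)\|\le2/r$, and on $(r/2,r)$ integrate by parts. Since $\|v-P_Xv\|\le\|v-R_Xv\|$, we obtain (2.3). ∎

## 3. Abstract error estimates

### 3.1. Numerical scheme

Let $0=t_0<\dots<t_N=T$, $I_n=(t_{n-1},t_n]$ and $\tau_n=t_n-t_{n-1}\le1$. The schemes of [3] determine $U^n\in V^n\subset V$ from
$$m^n\big(\tau_n^{-1}(U^n-\mathsf T^nU^{n-1}),w\big)+a^n(U^n,w)=m^n(f_h^n,w)\qquad\text{for all }w\in V^n,$$
with approximate forms $m^n,a^n$, discrete data $f_h^n$ and a transfer operator $\mathsf T^n$. We never use this equation: $U^0,\dots,U^N$ may be arbitrary elements of $L^2$.

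Let $U$ be their continuous piecewise linear interpolant in time. Set $e=u-U$, $e^n=e(t_n)$, and
$$E_\infty=\|e\|_{L^\infty(0,T;L^2)},\qquad E_2=\|e\|_{L^2(0,T;V)}.$$
The index $p\in\{2,\infty\}$ selects one of these norms. For $p=2$ we always assume that $U^n\in V$.

Choose any $f^n\in L^2$, for instance $f^n=f(t_n)$ if $f$ is continuous. The temporal oscillation is
$$o_n=\int_{I_n}\|f-f^n\|\,dt,\qquad 1\le n\le N.$$

### 3.2. Solution reconstructions

**Definition 3.1** (Elliptic reconstruction error). Let $J_n=(I+\tau_nA)^{-1}$. On $\bar I_n$ define
$$z_n=J_n\big(U+\tau_n(f^n-U')\big)-U,\qquad \zeta_{\infty,n}=\max_{\bar I_n}\|z_n\|,\qquad\zeta_{2,n}=\sqrt{\tau_n}\max_{\bar I_n}\|z_n\|_V.$$

The function $z_n$ is affine in time, so these maxima are attained at the endpoints. Each endpoint value is the error of $U^{n-1}$ or $U^n$ as an approximate solution of a stationary reaction–diffusion problem. In particular, $U^n+z_n(t_n)$ is the spatially exact backward Euler step from $U^{n-1}$.

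**Lemma 3.2** (One time-step). *Put $G_n=z_n/\tau_n-z_n'$ and*
$$d_n(t)=z_n(t)-S(t-t_{n-1})z_n(t_{n-1})+\int_{t_{n-1}}^tS(t-s)G_n(s)\,ds.\tag{3.1}$$
*On $\bar I_n$ we have $e(t)=S(t-t_{n-1})e^{n-1}+d_n(t)+\tilde d_n(t)$, where*
$$\|d_n(t)\|\le5\zeta_{\infty,n},\quad\sqrt{\tau_n}\|d_n(t)\|_V\le5\zeta_{2,n},\quad\|\tilde d_n(t)\|\le o_n,\quad\|\tilde d_n\|_{L^2(I_n;V)}\le o_n.\tag{3.2}$$
*Moreover, with an absolute constant $C$,*
$$\zeta_{\infty,n}\le C\big(\|e\|_{L^\infty(I_n;L^2)}+o_n\big),\qquad\zeta_{2,n}+K_{\tau_n}(e^{n-1})\le C\big(\|e\|_{L^2(I_n;V)}+o_n\big).\tag{3.3}$$

*Proof.* Since $A(U+z_n)=f^n-U'-z_n/\tau_n$, we have
$$(e-z_n)'+A(e-z_n)=G_n+f-f^n.$$
Duhamel's formula gives the decomposition, with $\tilde d_n(t)=\int_{t_{n-1}}^tS(t-s)(f-f^n)\,ds$. The bounds (3.2) follow from (2.1) and the contractivity of $S$ in $L^2$ and in $V$.

Applying $\tau_nJ_n$ to the equation for $u$ gives
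$$z_n=\tau_n(J_ne)'+(I-J_n)e-\tau_nJ_n(f-f^n).$$
For either endpoint of $I_n$, there is a cubic $\psi$, vanishing at both endpoints, such that integration against $\psi$ evaluates affine functions at that endpoint. By scaling, $|\psi|+\tau_n|\psi'|\le C/\tau_n$. Multiply the identity by $\psi$ and integrate by parts. The operators $J_n$ and $I-J_n$ are contractions in both spaces, and $\|J_ng\|_V\le\tau_n^{-1/2}\|g\|$. This bounds $\zeta_{\infty,n}$ and $\zeta_{2,n}$. The bound on $K_{\tau_n}(e^{n-1})$ then follows from the decomposition, (3.2) and (2.1). ∎

### 3.3. Error equation

For $w\in D(A)$ the error satisfies
$$\frac d{dt}(e,w)+(e,Aw)=\langle\mathcal R,w\rangle:=(f-U',w)-(U,Aw).\tag{3.4}$$
If the $U^n$ belong to $V$, this extends to $w\in V$ by writing $a(\cdot,w)$ for $(\cdot,Aw)$. We discretise (3.4) in spaces unrelated to those of the scheme.

**Assumption 3.3** (Background spaces). There are constants $\delta\in(0,\frac12]$ and $C_W$ such that, for all sufficiently small $\sigma>0$, a subspace $W_\sigma\subset D(A)$ is given with the following properties.

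- **B1.** $\sigma\|Aw\|\le C_W\|w\|$ for all $w\in W_\sigma$.
- **B2.** $\inf_{w\in W_\sigma}\big(\|v-w\|+\sigma\|A(v-w)\|\big)\le C_W\|(\sigma A)^{1+\delta}v\|$ for all $v\in D(A^{1+\delta})$.
- **B3.** $\dim W_\sigma\le C_W\sigma^{-d/2}$.

Such spaces always exist. The span of the eigenfunctions of $A$ with eigenvalue at most $1/\sigma$ satisfies B1 and B2 by the spectral theorem, and B3 by min–max comparison with a cube containing $\Omega$. Explicit piecewise polynomial spaces are given in Lemma 4.1.

In this section, $\lesssim$ hides constants depending only on $C_W$ and $\delta$. Define
$$\bar\tau_n=\min\Big\{\tau_{n-1},\ \tau_n,\ \min_{n<m\le N}(\tau_{n+1}\cdots\tau_m)^{1/(m-n)}\Big\},$$
omitting terms whose indices are out of range. For uniform steps, $\bar\tau_n=\tau$.

**Definition 3.4** (Background solution). Fix a small $\varepsilon>0$. Let $\sigma_n=\varepsilon\bar\tau_n$, $W^n=W_{\sigma_n}$, $P_n=P_{W^n}$ and $Q_n=I-P_n$. Set $Y^0=u_0-U^0$. On $I_n$, let $Y(t)\in W^n$ solve
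$$(Y',w)+a(Y,w)=\langle\mathcal R,w\rangle\quad\text{for all }w\in W^n,\qquad Y(t_{n-1}^+)=P_nY^{n-1},$$
and set $Y^n=Y(t_n)$.

**Lemma 3.5** (Time scales). *For $m<n$ we have $t_n-t_m\ge(n-m)\bar\tau_m$. Furthermore,*
$$\sum_n\bar\tau_n^{-d/2}\lesssim\sum_n\tau_n^{-d/2},\qquad\max_n\sum_{m<n}\int_{I_m}\frac{\bar\tau_m^\delta\,ds}{(t_n-s)^{1+\delta}}\lesssim1.\tag{3.5}$$

*Proof.* The first claim is the arithmetic–geometric mean inequality. The same inequality gives
$$\bar\tau_n^{-d/2}\le\tau_{n-1}^{-d/2}+\tau_n^{-d/2}+\max_{m>n}\Big(\frac1{m-n}\sum_{i=n+1}^m\tau_i^{-d/4}\Big)^2.$$
The Hardy–Littlewood maximal inequality in $\ell^2$ now proves the first bound in (3.5).

For the second, fix $n$ and put $T_i=t_n-t_{n-i}$. Let $j\le i<2j$ and $\vartheta=j/i\in(\frac12,1]$. Apply the mean inequality separately to the last $j$ steps before $t_n$ and to the $i-j$ steps preceding them. Since $\vartheta^{-\vartheta}(1-\vartheta)^{\vartheta-1}\le2$,
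$$\bar\tau_{n-i}\le\Big(\frac{T_j}j\Big)^\vartheta\Big(\frac{T_i}{i-j}\Big)^{1-\vartheta}\le\frac2iT_j^\vartheta T_i^{1-\vartheta}\le\frac2j(T_jT_i)^{1/2},$$
where the second factor is omitted if $i=j$. For $s\in I_{n-i}$ we have $t_n-s\in[T_i,T_{i+1}]$. The terms with $j\le n-m<2j$ therefore contribute at most
$$\Big(\frac2j\Big)^\delta T_j^{\delta/2}\int_{T_j}^\infty r^{-1-\delta/2}\,dr=\frac2\delta\Big(\frac2j\Big)^\delta.$$
Summing over $j=1,2,4,\dots$ completes the proof. ∎

**Lemma 3.6** (Background propagator). *Let $W=W_\sigma$, $P=P_W$, $Q=I-P$, $F=S-S_W$ and $\omega(r)=\min(1,\sigma/r)^{1+\delta}$. For $v\in L^2$ and $r,s\ge0$,*
$$\|Qv\|+\sqrt\sigma\|Pv\|_V\lesssim K_\sigma(v),\tag{3.6}$$
$$\|QS(s)\|\lesssim\omega(s),\qquad\|F(r)S(s)\|+\sigma\|QAS_W(r)S(s)\|\lesssim\omega(r+s).\tag{3.7}$$

*Proof.* Let $M=\min(1,\sigma A)^{1+\delta}$, so that $\|MS(s)\|\lesssim\omega(s)$. Split $v=v_0+v_1$ into its spectral parts below and above $1/\sigma$. By B1, B2 and $\|w\|_V^2\le\|w\|\|Aw\|$,
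$$\|Qv_0\|+\sqrt\sigma\|Qv_0\|_V+\sigma\|AQv_0\|\lesssim\|Mv_0\|,$$
$$\sqrt\sigma\|Pv_1\|_V+\sigma\|APv_1\|\lesssim\|v_1\|=\|Mv_1\|.$$
These imply (3.6) and $\|Qv\|\lesssim\|Mv\|$, and hence the first bound in (3.7). Since $QAPv_0=QAv_0-QAQv_0$, they also give
$$\sigma\|QAPv\|\lesssim\|Mv\|.\tag{3.8}$$

For $v\in D(A)$ we have $\|v-Pv_0\|_V\lesssim\sqrt\sigma\|Av\|$. The Aubin–Nitsche argument therefore yields
$$\|(I-R_W)v_0\|\lesssim\sqrt\sigma\|Qv_0\|_V\lesssim\|Mv_0\|.$$
Apply (2.3) to $S(\cdot)v_0$, and use $\|F(r)v_1\|\le2\|v_1\|$. This gives $\|F(r)v\|\lesssim\|Mv\|$. Since also $\|Mv\|\le\sqrt\sigma\|v\|_V$, we obtain
$$\|F(r)S(s)\|\lesssim\omega(s),\qquad\|F(r)S_W(r)\|\lesssim(\sigma/r)^{1/2}.$$

We now use Helfrich's iteration [24, Chapter 3]. The operators $S$, $S_W$ and $F$ are self-adjoint, and
$$F(2r)=F(r)S(r)+S_W(r)F(r)=F(r)S(r)+S(r)F(r)-F(r)^2.$$
The first identity gives $\|F(r)\|\lesssim\min(1,\sigma/r)^{1/2}$. The second gives $\|F(2r)\|\lesssim\omega(r)+\|F(r)\|^2$, and applying it twice yields $\|F(r)\|\lesssim\omega(r)$. Hence
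$$\|F(r)S(s)\|\lesssim\min(\omega(r),\omega(s))\lesssim\omega(r+s).$$
Finally, apply (3.8) to $S_W(r)S(s)=P\big(S(r+s)-F(r)S(s)\big)$. ∎

The difference $e^n-Y^n$ need not be small. The next lemma shows that little of it survives one more time-step.

**Lemma 3.7** (Accuracy of the history). *Put*
$$x_n=\|e^n-Y^n\|,\qquad y_n=\|S(\tau_n)(e^{n-1}-Y^{n-1})\|,\qquad b_n=\max_{\bar I_n}\|Q_ne\|.$$
*If $\varepsilon$ is sufficiently small, then for $p\in\{2,\infty\}$,*
$$\|x\|_{\ell^p}\lesssim\|b\|_{\ell^p}+\varepsilon^\delta E_p,\qquad\|y\|_{\ell^p}\lesssim\varepsilon\|b\|_{\ell^p}+\varepsilon^\delta E_p.$$

*Proof.* Write $\hat e^m=e^m-Y^m$, so that $\hat e^0=0$. On $I_m$ the function $\xi=P_me-Y$ starts from $P_m\hat e^{m-1}$ and satisfies
$$(\xi',w)+a(\xi,w)=-(Q_me,Aw)\qquad\text{for all }w\in W^m.$$
Let $F_m=S-S_{W^m}$. For every $\psi\in L^2$, Duhamel's formula gives
$$\begin{aligned}(\hat e^m-S(\tau_m)\hat e^{m-1},\psi)={}&(Q_me^m,Q_m\psi)-(\hat e^{m-1},F_m(\tau_m)\psi)\\&-\int_{I_m}\big(Q_me(s),Q_mAS_{W^m}(t_m-s)\psi\big)\,ds.\end{aligned}\tag{3.9}$$
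Take $m=n$, and use (3.7) and $\sigma^{-1}\int_0^\infty\omega=1+1/\delta$. This gives
$$x_n\lesssim y_n+b_n+\varepsilon x_{n-1}.\tag{3.10}$$

Next take $\psi=S(t_n-t_m)\phi$ in (3.9) and sum over $m<n$. The left-hand sides telescope to $(S(\tau_n)\hat e^{n-1},\phi)$. By (3.7) and Lemma 3.5,
$$y_n\lesssim\varepsilon\sum_{m<n}\frac{b_m+x_{m-1}}{(n-m)^{1+\delta}}+\varepsilon^\delta\Gamma_n,\qquad\Gamma_n=\sum_{m<n}\int_{I_m}\frac{\bar\tau_m^\delta\|Q_me(s)\|}{(t_n-s)^{1+\delta}}\,ds.$$
By (3.5), $\Gamma_n\lesssim E_\infty$. For $s\in I_m$, Lemma 3.5 also gives $\sum_{n>m}\bar\tau_m^\delta(t_n-s)^{-1-\delta}\lesssim\bar\tau_m^{-1}$. The Cauchy–Schwarz inequality, (3.5) and (3.6) then give
$$\sum_n\Gamma_n^2\lesssim\sum_m\bar\tau_m^{-1}\int_{I_m}\|Q_me\|^2\,ds\lesssim\varepsilon E_2^2.$$
Young's convolution inequality now yields
$$\|y\|_{\ell^p}\lesssim\varepsilon\big(\|b\|_{\ell^p}+\|x\|_{\ell^p}\big)+\varepsilon^\delta E_p.$$
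Insert this into (3.10) and absorb the terms in $x$. ∎

### 3.4. Parabolic a posteriori error estimates

Let $k_n^2=\min_{w\in W^n}\big(\|Y^{n-1}-w\|^2+\tau_n\|w\|_V^2\big)$, and define
$$\eta_\infty=\max_{0\le n\le N}\|Y^n\|+\max_{1\le n\le N}\zeta_{\infty,n},\qquad\eta_2^2=\sum_{n=1}^N\big(k_n^2+\zeta_{2,n}^2\big).$$

**Theorem 3.8** (Abstract two-sided estimates). *There is $\varepsilon_0>0$, depending only on the data of Assumption 3.3, such that for $\varepsilon\le\varepsilon_0$ and $p\in\{2,\infty\}$,*
$$E_p\lesssim\eta_p+\|o\|_{\ell^p},\qquad\eta_p\lesssim E_p+\|o\|_{\ell^p}.$$
*Moreover,*
$$\|y\|_{\ell^p}\lesssim\varepsilon^\delta\big(E_p+\|o\|_{\ell^p}\big).\tag{3.11}$$
*The constants are independent of $\varepsilon$, $T$, the time-steps and the sequence $(U^n)$.*

*Proof.* Let $p=\infty$. Since $b_n\le E_\infty$, Lemma 3.7 gives (3.11) and $\|Y^n\|\le E_\infty+x_n\lesssim E_\infty$. Together with (3.3), this bounds $\eta_\infty$. Conversely, Lemma 3.2 gives
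$$\|e^n\|\le\|Y^{n-1}\|+y_n+5\zeta_{\infty,n}+o_n,\qquad\max_{\bar I_n}\|e\|\le\|e^{n-1}\|+5\zeta_{\infty,n}+o_n.$$
Recall that $e^0=Y^0$, and absorb $y_n$ using (3.11).

Let $p=2$. By (3.6) and Lemma 3.2,
$$b_n\lesssim K_{\sigma_n}(e^{n-1})+\sqrt\varepsilon\,\zeta_{2,n}+o_n.$$
For $n\ge2$ we have $\sigma_n\le\varepsilon\tau_{n-1}$. Lemma 3.2 on $I_{n-1}$ and (2.1) therefore give
$$K_{\sigma_n}(e^{n-1})\le\sqrt\varepsilon\big(K_{\tau_{n-1}}(e^{n-2})+5\zeta_{2,n-1}\big)+o_{n-1}.$$
With (3.3), it follows that
$$\|b\|_{\ell^2}\lesssim K_{\tau_1}(e^0)+\sqrt\varepsilon E_2+\|o\|_{\ell^2}\lesssim E_2+\|o\|_{\ell^2}.$$
Lemma 3.7 now gives (3.11) and
$$\|x\|_{\ell^2}\lesssim K_{\tau_1}(e^0)+\varepsilon^\delta E_2+\|o\|_{\ell^2}.\tag{3.12}$$

Clearly $K_{\tau_n}(Y^{n-1})\le k_n$. Replacing $w\in V$ by $P_nw$ and using (3.6) shows that $k_n\lesssim K_{\tau_n}(Y^{n-1})$. Thus $k_n\lesssim K_{\tau_n}(e^{n-1})+x_{n-1}$, and (3.3) and (3.12) bound $\eta_2$. Conversely, Lemma 3.2 and (2.1) give
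$$\|e\|_{L^2(I_n;V)}\le k_n+x_{n-1}+5\zeta_{2,n}+o_n.$$
Sum the squares, use (3.12) with $K_{\tau_1}(e^0)\le k_1$, and absorb $\varepsilon^\delta E_2$. ∎

As in [3], the reconstruction errors may be replaced by elliptic estimators, provided these are valid without Galerkin orthogonality. A two-sided elliptic estimator then gives a two-sided parabolic one. No further terms are needed for mesh transfer or inconsistency. The next section gives a construction which assumes no elliptic estimator.

## 4. Application to finite element discretisations

From now on $\Omega$ is a convex polytope, $\kappa\in W^{2,\infty}$ and $\gamma\in W^{1,\infty}$. Then $D(A)=H^2\cap V$ and $\|v\|_{H^2}\lesssim\|Av\|$; see [15].

We suppose that $U^n\in V$ is a piecewise polynomial of degree at most $k$, where $k\ge2$, on a conforming simplicial mesh $\mathcal T^n$. The meshes are uniformly shape-regular and otherwise unrelated. The integer $k$ may exceed the degree of the scheme, and affine tensor-product elements are covered by subdivision. Hidden constants may now also depend on $\Omega$, the coefficients, $k$ and the shape regularity.

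The function $h_n(x)=\min_{K\in\mathcal T^n}(\operatorname{diam}K+\operatorname{dist}(x,K))$ is 1-Lipschitz and equivalent to the local mesh size. Let $\Pi_l$ be the elementwise $L^2$ projection onto degree $k$ on $\mathcal T^l$. With $\mathcal L$ applied elementwise, put $r_{n,l}=(I-\Pi_l)(f^n+\mathcal LU^l)$ and
$$\operatorname{osc}_{\infty,n}=\sum_{l=n-1}^n\|h_l^2r_{n,l}\|,\qquad\operatorname{osc}_{2,n}=\sqrt{\tau_n}\sum_{l=n-1}^n\|h_lr_{n,l}\|.$$
Let $\bar u_0\in V$ be any piecewise polynomial of degree $k$ on $\mathcal T^0$, and set
$$\operatorname{Osc}_p=\|u_0-\bar u_0\|+\|o\|_{\ell^p}+\|\operatorname{osc}_p\|_{\ell^p}.$$
For constant coefficients this involves only the data. If these are smooth and $u_0\in V$, then $\operatorname{Osc}_\infty=O(h^{k+1}+\tau^2)$ and $\operatorname{Osc}_2=O(h^{k+1}+\tau^{3/2})$. Both are of higher order than the expected backward Euler error when $k$ exceeds the degree of the scheme.

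### 4.1. Explicit background spaces

For constant coefficients on a convex polytope, the regularity theory of [6] provides $\delta\in(0,\frac12)$ such that
$$\|v\|_{H^{2+2\delta}}\lesssim\|A^{1+\delta}v\|.\tag{4.1}$$

**Lemma 4.1** (Piecewise polynomial background spaces). *If (4.1) holds, then Assumption 3.3 is satisfied by spaces of $C^1$ piecewise polynomials with local bases.*

*Proof.* We use a partition of unity space [20]. Let $\ell=\sqrt\sigma$, and choose a maximal $\ell$-separated subset of $\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)\ge\ell\}$. Take the quadratic tensor-product B-splines on a grid of width $c\ell$, with $c$ small, and group them according to the nearest chosen point. Summing each group gives a nonnegative partition of unity $\{\phi_i\}$ on $\bar\Omega$ with $O(\ell^{-d})$ members and $|D^j\phi_i|\lesssim\ell^{-j}$ for $j\le2$. The supports lie in balls $B_i$ of radius $C\ell$ with bounded overlap. Each $\phi_i$ equals one on a ball in $\Omega$ of radius comparable to $\ell$.

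Let $W_\sigma$ consist of the sums $w=\sum_i\phi_ip_i$, where $p_i$ is a quadratic vanishing on every face of $\Omega$ that meets $B_i$. Then $W_\sigma\subset H^2\cap V$ and B3 holds. Since $w=p_i$ where $\phi_i=1$, scaling gives B1.

To prove B2, let $v\in D(A^{1+\delta})$. For small $\ell$, the faces meeting $B_i$ have a common point within distance $C\ell$ of $B_i$. Enlarge $B_i$ to a ball $B_i^*$ of comparable radius, centred at this point if there are such faces. The Bramble–Hilbert lemma gives a quadratic $p$ with
$$\sum_{j\le2}\ell^j|v-p|_{H^j(B_i^*\cap\Omega)}\lesssim\ell^{2+2\delta}|v|_{H^{2+2\delta}(B_i^*\cap\Omega)}.$$
On each face $\mathsf F$ meeting $B_i$ we have $v=0$, so the trace inequality gives the same bound for $\ell^{1/2}\|p\|_{L^2(\mathsf F\cap B_i^*)}$. The set $\mathsf F\cap B_i^*$ contains a $(d-1)$-dimensional ball of radius comparable to $\ell$. After translation and scaling, the planes of these faces form one of finitely many configurations. By equivalence of norms in finite dimensions, we may thus replace $p$ by an admissible $p_i$ satisfying the same estimate. Summing over $i$ and using (4.1) proves B2. ∎

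### 4.2. The estimator

Fix $n$. Put $\nu=\max(n-2,0)$ and $\sigma_*=\min\{\sigma_m:\max(\nu,1)\le m\le n\}$. With $\beta(x)=\operatorname{dist}(x,\partial\Omega)$, define
$$\rho=\min\big\{h_\nu,\dots,h_n,\ \sigma_*^{1/2},\ \sigma_*^{1/2}\max(\beta,\sigma_*^{2/3})^{1/4}\big\}.$$
This function is 1-Lipschitz and satisfies
$$\rho^2\le\sigma_*,\qquad\rho^4\le\sigma_*^2\max(\beta,\rho).\tag{4.2}$$
Let $X=X^n\subset V$ be the linear finite element space on a shape-regular mesh whose local size $h_X$ is equivalent to $\varepsilon\rho$.

Such a mesh is obtained from a fixed, suitably labelled mesh by newest vertex bisection, marking $K$ while $\operatorname{diam}K>\varepsilon\min_K\rho$. Indeed, by [22, Section 5], every simplex $K'$ created by the conforming refinement of $K$ satisfies
$$\operatorname{diam}K+\operatorname{dist}(K,K')\lesssim\operatorname{diam}K'.\tag{4.3}$$
Hence $\varepsilon\rho\lesssim\operatorname{diam}K'$ on $K'$. Since $\int_\Omega\beta^{-d/4}<\infty$,
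$$\dim X^n\lesssim\varepsilon^{-d}\int_\Omega\rho^{-d}\lesssim\varepsilon^{-d}\Big(\sigma_*^{-d/2}+\sum_{m=\nu}^n\#\mathcal T^m\Big).\tag{4.4}$$

**Definition 4.2** (Computed error). Let $\Xi_n:[t_\nu,t_n]\to X^n$ solve
$$(\Xi_n',w)+a(\Xi_n,w)=\langle\mathcal R,w\rangle\quad\text{for all }w\in X^n,\qquad\Xi_n(t_\nu)=P_{X^n}Y^\nu.$$
Set $\Xi=\Xi_n$ on $I_n$.

Each of these problems covers at most two time-steps, and all earlier information enters through $Y^\nu$.

### 4.3. Weighted estimates

We write $\|v\|_\rho=\|v\|+\|\rho\nabla v\|$. Cover $\bar\Omega$ by balls $B$ with centres $x_B\in\bar\Omega$ and radii $\rho_B/10$, where $\rho_B=\rho(x_B)$, so that the dilates $4B$ have bounded overlap. On $4B$ the function $\rho$ is comparable to $\rho_B$. Each $4B$ meets a bounded number of elements of $\mathcal T^\nu,\dots,\mathcal T^n$. Norms on balls are taken over their intersections with $\Omega$.

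The first two estimates below follow the arguments of [5] and [8].

**Lemma 4.3** (The graded space). *For small $\varepsilon$ and $v\in V$:*

- *(a)* $\|P_Xv\|_V\lesssim\|v\|_V$.
- *(b)* $\|(I-R_X)v\|\lesssim\varepsilon\|v\|_\rho$.
- *(c)* $\|(I-R_X)v\|_V\lesssim\varepsilon\min\big\{\sqrt{\sigma_*}\|Av\|,\ \|\rho Av\|+\|v\|_V\big\}$ *if $v\in D(A)$.*
- *(d)* $\|S(s)v\|_\rho+s\|AS(s)v\|_\rho\lesssim\|v\|_\rho$ *for $s>0$.*

*Proof.* Let $\mathcal I$ be nodal interpolation into $X$, and let $v_I$ be the Scott–Zhang interpolant of $v$.

(a) For $g\in L^2$, test the equation defining $\chi=P_Xg$ with $\mathcal I(\rho^{-2}\chi)$. On each element $\rho$ varies by a factor $1+O(\varepsilon)$, so
$$\|\rho(I-\mathcal I)(\rho^{-2}\chi)\|\lesssim\varepsilon\|\rho^{-1}\chi\|.$$
Absorption gives $\|\rho^{-1}P_Xg\|\lesssim\|\rho^{-1}g\|$. Apply this to $g=v-v_I$, and use the inverse inequality and $\|h_X^{-1}(v-v_I)\|\lesssim\|\nabla v\|$.

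(b) Put $w=v-R_Xv$ and $\chi=v_I-R_Xv$. On an element $K$, subtracting a constant from $\rho^2$ and using inverse inequalities gives
$$\|\nabla\mathcal I(\rho^2\chi)-\rho^2\nabla\chi\|_{L^2(K)}\lesssim\|\rho\chi\|_{L^2(K)}.$$
Test the identity $a(\chi,\cdot)=a(v_I-v,\cdot)$, valid on $X$, with $\mathcal I(\rho^2\chi)$. This gives $\|\rho\nabla\chi\|\lesssim\|\chi\|+\|v\|_\rho$, and hence $\|w\|_\rho\lesssim\|w\|+\|v\|_\rho$. With $\phi=A^{-1}w$,
$$\|w\|^2=a(w,\phi-\mathcal I\phi)\lesssim\varepsilon\|w\|_\rho\|w\|.$$
Absorption proves (b).

(c) Interpolation bounds the left-hand side by $C\varepsilon\|\rho D^2v\|$, which gives the first estimate. For the second, let $\phi$ be a cut-off function equal to one on $B$ and supported in $2B$. Apply $H^2$ regularity to $\phi(v-c)$, where $c$ is the mean of $v$ on $2B$ if $2B\subset\Omega$, and zero otherwise. The Poincaré or Friedrichs inequality gives $\|v-c\|_{L^2(2B)}\lesssim\rho_B\|\nabla v\|_{L^2(4B)}$. Summing over $B$ yields $\|\rho D^2v\|\lesssim\|\rho Av\|+\|v\|_V$.

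(d) Let $\mu\neq0$ with $|\arg\mu|\le3\pi/4$, and put $w=\mu(\mu+A)^{-1}v-v$. Then $\|w\|\lesssim\|v\|$ and $(\mu+A)w=-Av$ weakly. Test with $\rho^2\bar w$. Since $|\mu s+t|\gtrsim t$ for $s,t\ge0$, we obtain
$$\|\rho\nabla w\|^2\lesssim\|\rho\nabla w\|\|w\|+\|v\|_\rho\|w\|_\rho.$$
Thus $\|(\mu+A)^{-1}v\|_\rho\lesssim|\mu|^{-1}\|v\|_\rho$. The Dunford integrals for $S(s)$ and $S'(s)$ give (d). ∎

**Lemma 4.4** (Resolution of the reconstruction errors). *Let $\nu<m\le n$. On $\bar I_m$,*
$$\|z_m\|_\rho\lesssim\zeta_{\infty,m}+\operatorname{osc}_{\infty,m},\qquad\sqrt{\tau_m}\,\|(I-R_X)z_m\|_V\lesssim\sqrt\varepsilon\,(\zeta_{2,m}+\operatorname{osc}_{2,m}).$$

*Proof.* It suffices to consider $z=z_m(t_l)$ for $l\in\{m-1,m\}$. Write $\tau=\tau_m$ and $\psi=J_m(U^m-U^{m-1})$. Definition 3.1 gives
$$\tau A\psi=z_m(t_{m-1})-z_m(t_m),\qquad U^m-U^{m-1}=\psi+\tau A\psi.\tag{4.5}$$
Let $\mathcal F$ be the union of the interior faces of $\mathcal T^l$, and let $j$ be the negative of the normal jump of $\kappa\nabla U^l$. Put $g=z+\tau A\psi$. For $w\in V$,
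$$a(z,w)=(q,w)+(j,w)_{\mathcal F},\qquad q=f^m+\mathcal LU^l-\tau^{-1}(\psi+g).\tag{4.6}$$

*Step 1: removal of the second mesh.* On $2B$, define $q_B$ from $q$ by replacing $f^m+\mathcal LU^l$ with its projection $\Pi_l(f^m+\mathcal LU^l)$, $g$ with its mean, and $\psi$ with its best quadratic approximation $p_B$. Then $q_B$ is a piecewise polynomial on $\mathcal T^l$. We claim that $r_B=\|q-q_B\|_{L^2(2B)}$ satisfies
$$\sum_B\rho_B^4r_B^2\lesssim\zeta_{\infty,m}^2+\operatorname{osc}_{\infty,m}^2,\qquad\tau\sum_B\rho_B^2r_B^2\lesssim\zeta_{2,m}^2+\operatorname{osc}_{2,m}^2.\tag{4.7}$$
The first bound follows from $\rho^2\le\tau$, the estimate $\|\psi-p_B\|_{L^2(2B)}\lesssim\rho_B^2|\psi|_{H^2(2B)}$, and (4.5).

In the second, the contribution of $g$ is bounded by the Poincaré inequality. For $\psi$ we use (4.2). If $\beta(x_B)\le\rho_B$, then $\rho_B^3\le\tau^2$. Otherwise $\beta$ is comparable to $\beta(x_B)$ on $2B$, and $\rho_B^4\le\tau^2\beta(x_B)$. In both cases,
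$$\rho_B\|\psi-p_B\|_{L^2(2B)}\lesssim\tau^2\big(|\psi|_{H^2(2B)}+\|\beta D^3\psi\|_{L^2(2B)}\big).$$
Differentiating the equation for $\psi$ shows that $\|\nabla\cdot(\kappa\nabla\partial_i\psi)\|\lesssim\|A\psi\|_V$. Interior $H^2$ estimates on balls of radius comparable to $\beta$ then give $\|\beta D^3\psi\|\lesssim\|A\psi\|_V$. With (4.5), this proves (4.7).

*Step 2: bounds on the residuals.* We use bubble functions, as in [26]. Suppose that $K\in\mathcal T^l$ meets $B$ at a point $x$. Shrink $K$ about $x$ to a simplex $K_x\subset K\cap2B$ of diameter comparable to $\rho_B$. Test (4.6) with $w=b^2q_B\in H^2_0(K_x)$, where $b$ is the product of the barycentric coordinates of $K_x$. Inverse inequalities give
$$|a(z,w)|\lesssim\rho_B^{i-2}\|z\|_{H^i(2B)}\|w\|,\qquad i=0,1.$$
Polynomial norms on $K_x$ and $K\cap2B$ are equivalent, so
$$\|q\|_{L^2(K\cap2B)}\lesssim\rho_B^{i-2}\|z\|_{H^i(2B)}+r_B.$$

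On a face with unit normal $\mathbf n$, we have $j=(\mathbf n\cdot\kappa\mathbf n)\pi$ for a polynomial $\pi$. If the face meets $B$, shrink its two neighbours by a common factor about a point of the intersection. Let $b$ now be the product of those barycentric coordinates of the two small simplices which do not vanish on the face, extended affinely. Extend $\pi$ constantly along $\mathbf n$. Then $b^2\pi$ belongs to $H^2_0$ of the union of the two simplices. Testing (4.6) with it, and using the bound on $q$, we arrive at
$$\|q\|_{L^2(B)}+\rho_B^{-1/2}\|j\|_{L^2(\mathcal F\cap B)}\lesssim\rho_B^{i-2}\|z\|_{H^i(2B)}+r_B,\qquad i=0,1.$$
By (4.7),
$$\begin{aligned}\|\rho^2q\|+\|\rho^{3/2}j\|_{L^2(\mathcal F)}&\lesssim\zeta_{\infty,m}+\operatorname{osc}_{\infty,m},\\ \sqrt\tau\big(\|\rho q\|+\|\rho^{1/2}j\|_{L^2(\mathcal F)}\big)&\lesssim\zeta_{2,m}+\operatorname{osc}_{2,m}.\end{aligned}\tag{4.8}$$

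*Step 3: conclusion.* The trace inequality on plane sections of the balls $B$ gives $\|\rho^{1/2}z\|_{L^2(\mathcal F)}\lesssim\|z\|_\rho$. Testing (4.6) with $\rho^2z$ and using (4.8) proves the first assertion.

For the second, let $\bar w$ be the elementwise mean of $w$ on the mesh of $X$, with a fixed choice of side on element boundaries. Define $\tilde z\in V$ and $\tilde q\in L^2$ by
$$a(\tilde z,w)=(j,w-\bar w)_{\mathcal F},\qquad(\tilde q,w)=(j,\bar w)_{\mathcal F}.$$
Each element of this mesh meets a bounded number of faces of $\mathcal T^l$. The scaled trace and Poincaré inequalities therefore give
$$\|\tilde z\|_V\lesssim\varepsilon^{1/2}\|\rho^{1/2}j\|_{L^2(\mathcal F)},\qquad\|\rho\tilde q\|\lesssim\varepsilon^{-1/2}\|\rho^{1/2}j\|_{L^2(\mathcal F)}.$$
Since $A(z-\tilde z)=q+\tilde q$, Lemma 4.3(c) gives
$$\|(I-R_X)z\|_V\lesssim\sqrt\varepsilon\big(\|z\|_V+\|\rho q\|+\|\rho^{1/2}j\|_{L^2(\mathcal F)}\big).$$
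Now apply (4.8). ∎

### 4.4. Computable error estimates

**Theorem 4.5** (Effectivity close to one). *In the setting of this section, take any background spaces satisfying Assumption 3.3. There are $\varepsilon_1>0$ and $C$, independent of $T$, the meshes and the time-steps, such that for all $\varepsilon\le\varepsilon_1$,*
$$\|e-\Xi\|_{L^\infty(0,T;L^2)}\le C\varepsilon^\delta E_\infty+C\operatorname{Osc}_\infty,$$
$$\|e-\Xi\|_{L^2(0,T;V)}\le C\varepsilon^\delta E_2+C\operatorname{Osc}_2.$$
*In particular, up to oscillation, both norms of $\Xi$ have effectivity in $[1-C\varepsilon^\delta,1+C\varepsilon^\delta]$. The number of auxiliary unknowns satisfies*
$$\sum_{n=1}^N(\dim W^n+\dim X^n)\le C\varepsilon^{-d}\Big(\sum_{n=0}^N\#\mathcal T^n+\sum_{n=1}^N(\varepsilon\tau_n)^{-d/2}\Big).$$

*Proof.* The last bound follows from B3, (4.4) and (3.5).

*Restarting.* Fix $n$, and let $v$ solve (3.4) exactly on $[t_\nu,t_n]$ with $v(t_\nu)=Y^\nu$. Then $e-v=S(t-t_\nu)(e^\nu-Y^\nu)$. This vanishes for $n\le2$. For $n\ge3$, its norms in $L^\infty(I_n;L^2)$ and $L^2(I_n;V)$ are at most $y_{n-1}$. In view of (3.11), it remains to bound the Galerkin error $v-\Xi_n$.

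In the problems for $v$ and $\Xi_n$, replace $f$ by $f^m$ on $I_m$. If $\nu=0$, also replace $u_0$ by $\bar u_0$. By stability, this changes each solution, in either norm, by at most $\sum_{\nu<m\le n}o_m$, plus $\|u_0-\bar u_0\|$ if $\nu=0$. Let $c$ be the resulting initial value and put $\tau=\tau_{\nu+1}$. Then
$$\|\rho\nabla c\|\lesssim K_\tau(c)\le\|c\|.\tag{4.9}$$
For $\nu\ge1$ this follows from (3.6), since $c\in W^\nu$ and $\rho^2\le\sigma_\nu\le\tau$. For $\nu=0$, $c$ is a piecewise polynomial on $\mathcal T^0$. Given $w\in V$, apply the inverse inequality on the simplices $K_x$ above to $c$ minus the mean of $w$ on $2B$. This gives $\|\rho\nabla c\|\lesssim\|c-w\|+\|\rho\nabla w\|$, and hence (4.9).

After these replacements,
$$v(t)=S(t-t_{m-1})v(t_{m-1})+d_m(t)\qquad\text{on }I_m,\quad\nu<m\le n.$$

*The $L^\infty(L^2)$ norm.* Put $s=t-t_{m-1}$. Differentiating (3.1) gives
$$d_m'=z_m'+AS(s)z_m(t_{m-1})+S(s)G_m(t_{m-1})+\int_0^sS(r)G_m'\,dr.$$
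Lemma 4.3(d) therefore yields
$$\|v(t)\|_\rho+s\|v'(t)\|_\rho\lesssim\|v(t_{m-1})\|_\rho+\max_{\bar I_m}\|z_m\|_\rho.$$
Apply (2.3) and Lemma 4.3(b) on each of the at most two steps. The error from the first step is propagated by the contraction $S_X$. By (4.9) and Lemma 4.4,
$$\|v-\Xi_n\|_{L^\infty(I_n;L^2)}\lesssim\varepsilon\Big(\|c\|+\sum_{\nu<m\le n}(\zeta_{\infty,m}+\operatorname{osc}_{\infty,m})\Big)\lesssim\varepsilon(\eta_\infty+\operatorname{Osc}_\infty).$$
Theorem 3.8 completes this case.

*The $L^2(V)$ norm.* By (2.2) and Lemma 4.3(a), it suffices to estimate $(I-R_X)v$ in $L^2(t_\nu,t_n;V)$. There are three kinds of terms.

First let $w(s)=S(s)c$ on the first step. Testing $w'+Aw=0$ with $\rho^2w'$, and using (4.9) and (2.1), gives
$$\int_0^\tau\|\rho Aw\|^2\,ds\lesssim\|\rho\nabla c\|^2+\int_0^\tau\|w\|_V^2\,ds\lesssim K_\tau(c)^2.$$
By Lemma 4.3(c), this term contributes at most $C\varepsilon K_\tau(c)$.

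If there is a second step, its initial value $c'=v(t_{\nu+1})$ satisfies $\sqrt{\sigma_*}\|c'\|_V\le K_\tau(c)+5\zeta_{2,\nu+1}$. We also have
$$\int_0^\infty\|AS(s)c'\|^2\,ds=\tfrac12\|c'\|_V^2.$$
By Lemma 4.3(c), the contribution of $S(\cdot)c'$ is at most $C\varepsilon(K_\tau(c)+\zeta_{2,\nu+1})$.

Finally, the same integral identity and (3.1) give $\|A(d_m-z_m)\|_{L^2(I_m;L^2)}\le4\max\|z_m\|_V$. Thus $d_m-z_m$ contributes at most $C\varepsilon\zeta_{2,m}$, while $z_m$ is covered by Lemma 4.4. Altogether,
$$\|v-\Xi_n\|_{L^2(I_n;V)}\lesssim\sqrt\varepsilon\Big(K_\tau(c)+\sum_{\nu<m\le n}(\zeta_{2,m}+\operatorname{osc}_{2,m})\Big).$$
Here $K_\tau(c)\le k_{\nu+1}$, with $\|u_0-\bar u_0\|$ added if $\nu=0$. Summing the squares over $n$ gives the bound $C\sqrt\varepsilon(\eta_2+\operatorname{Osc}_2)$, and Theorem 3.8 finishes the proof. ∎

For fixed $\varepsilon$, the number of auxiliary unknowns is proportional to that of the scheme whenever $\tau_n\gtrsim(\#\mathcal T^n)^{-2/d}$. This includes the regimes $\tau\simeq h$ and $\tau\simeq h^2$ used in [3]. The error estimates themselves need no such condition.

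## 5. Application to virtual element discretisations

Let $U^n\in V$ now be a virtual element function of degree at most $k$ on a polytopal mesh. Its elementwise $L^2$ projection $\bar U^n$ onto polynomials is computable from the degrees of freedom, and $U^n-\bar U^n$ is measured, up to constants, by the discrete norms of the method [3, Section 5].

We make two standard assumptions. Each mesh has a conforming shape-regular simplicial submesh $\mathcal T^n$ with a bounded number of simplices per element. On each element $E$, the local space satisfies the inverse inequality $h_E\|\nabla v\|_{L^2(E)}\lesssim\|v\|_{L^2(E)}$; see, for example, [4].

Let $\hat U^n\in V$ be obtained by averaging $\bar U^n$ at the Lagrange nodes of $\mathcal T^n$, with zero boundary values. Write $\bar U$ and $\hat U$ for the interpolants in time. Let $\Xi$ and $\operatorname{Osc}_p$ be the quantities of Section 4 for the sequence $(\hat U^n)$, and put
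$$\Xi^*=\Xi+\hat U-\bar U.$$
No virtual function has to be evaluated to obtain $\Xi^*$. We write $\|\cdot\|_{(p)}$ for the norm defining $E_p$, with gradients taken elementwise.

**Corollary 5.1** (Virtual element estimates). *Let $\mathcal E_p=\|u-U\|_{(p)}+\|u-\bar U\|_{(p)}$. For small $\varepsilon$ and $p\in\{2,\infty\}$,*
$$\|(u-\bar U)-\Xi^*\|_{(p)}\lesssim\varepsilon^\delta\mathcal E_p+\operatorname{Osc}_p.$$
*Consequently $\mathcal E_p$ and $\|\Xi^*\|_{(p)}+\|U-\bar U\|_{(p)}$ are equivalent up to $\operatorname{Osc}_p$, for every transfer operator and every sequence of such meshes.*

*Proof.* On a simplex $K$, the nodal averaging estimate [16] gives
$$|\hat U^n-\bar U^n|_{H^i(K)}^2\lesssim\sum_{\mathsf F\cap K\ne\emptyset}h_{\mathsf F}^{1-2i}\,\|[\bar U^n]\|_{L^2(\mathsf F)}^2,\qquad i=0,1.$$
Here $[\cdot]$ is the jump across the face $\mathsf F$, or the trace on a boundary face. Since $[\bar U^n]=[\bar U^n-U^n]$, the trace, inverse and Poincaré inequalities bound $\hat U^n-\bar U^n$ by $U^n-\bar U^n$ in both spatial norms. These differences are interpolated linearly in time, so
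$$\|\hat U-\bar U\|_{(p)}\lesssim\|U-\bar U\|_{(p)}\le\mathcal E_p.$$
Hence $\|u-\hat U\|_{(p)}\lesssim\mathcal E_p$. Now apply Theorem 4.5, noting that $(u-\bar U)-\Xi^*=(u-\hat U)-\Xi$. The equivalence follows from the triangle inequality and absorption. ∎

## 6. The memory of an estimator

We show that a background solution, or something equally large, cannot be avoided. Consider the heat equation on $(0,1)^d$ with $u_0=0$, $T=1$ and uniform steps $\tau$. We use backward Euler with linear finite elements, exact forms and transfer by $L^2$ projection. The meshes are conforming bisection refinements of the Kuhn triangulation. We take $f|_{I_n}=f^n\in V^n$, so that $o_n=0$.

**Definition 6.1** (Memory and effectivity). Fix $L\ge1$. An estimator has *memory* $m$ if, for each sequence of meshes, it has the form $\eta=\Psi(s_N)$, where $s_0=0$ and
$$s_n=\Phi_n\big(s_{n-1},(U^i,f^i)_{n-L\le i\le n}\big)\in\mathbb R^m.$$
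The maps $\Phi_n$ are continuous and $\Psi$ is arbitrary. They may depend on all the meshes. The estimator has *effectivity at most* $\Theta$ if $E_p\le\eta\le\Theta E_p$ for all the data above.

After multiplication by a constant, the estimators of Theorem 3.8 have bounded effectivity and memory $\dim W^n+1=O(\tau^{-d/2})$, whatever the meshes. The following converse uses the Borsuk–Ulam theorem, which Andersson and Yehudayoff [2] applied to bound the memory of online convolution.

**Theorem 6.2** (Lower bound on memory). *Let $p\in\{2,\infty\}$. There are $c,C>0$, depending only on $d$ and $L$, with the following property. Suppose that an estimator with memory $m$ has effectivity at most $\Theta\le c/\tau$ on all sequences of meshes with at most $M$ elements each, where $C\log(1/\tau)\le M\le\infty$. Then*
$$m\ge\frac c\Theta\min\Big\{(\Theta\tau)^{-d/2},\ \Big(\frac M{\Theta\tau}\Big)^{d/(d+2)}\Big\}.$$

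*Proof.* *The data.* Let $V_h$ be the space on the uniform mesh of dyadic width $h\le\frac12$. It satisfies $\|v\|_V^2\le\Lambda\|v\|^2$ with $\Lambda=C_0h^{-2}$ and $C_0\ge1$. Divide the cube into $B$ dyadic cubes of side $\ell\ge2h$.

Let $V_i\subset V_h$ be the space on the coarsest conforming mesh which agrees with the uniform mesh on the $i$th cube. By (4.3), its mesh size is at least a constant times $h$ plus the distance to that cube. It therefore has $O((\ell/h)^d+\log(1/h))$ elements. Let $Z$ be the space of sums $v=\sum_iv_i$, with $v_i\in V_h$ supported in the $i$th cube. Then $\dim Z\ge(2h)^{-d}$.

A *stage* consists of $2B+L$ steps. Step $2i-1$, for $1\le i\le B$, uses $V_i$ and the forcing $\pm g_i/\tau$, where $g_i=v_i+\tau A_{V_i}v_i$. The sign is fixed within a stage. All other steps use zero forcing and the Kuhn triangulation, whose space is $\{0\}$. The discrete solution is thus $\pm v_i$ in step $2i-1$ and zero otherwise.

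We run $K=\lceil25\Theta\rceil$ stages, followed by zero forcing. The stages end at $t_*=K(2B+L)\tau$, and we require
$$t_*\Lambda\le\tfrac14.\tag{6.1}$$

*Two different errors.* Let $\|v\|=1$ and $w(t)=\int_0^tf\in V_h$. By (6.1), $\sum_i\|g_i-v_i\|\le B\tau\Lambda\le\frac18$. Testing $(u-w)'+Au=0$ with $u-w$ gives, for $t\le t_*$,
$$\|(u-w)(t)\|^2+\int_0^t\|u\|_V^2\le\int_0^t\|w\|_V^2\le\tfrac14\sup\|w\|^2.$$
Also $\|U\|\le1$ and $\int_0^1\|U\|_V^2\le\frac14$. After $t_*$, $U$ vanishes and $u$ decays freely.

If the signs alternate, then $\sup\|w\|\le\frac98$, and so $E_p\le3$. If all signs agree, then $\sup\|w\|\le\frac98K$ and $\|w(t_*)\|\ge\frac78K$. Hence $\|u(t_*)\|\ge K/4$. Since $t_*\le\frac14$,
$$\int_{t_*}^1\|u\|_V^2=\tfrac12\big(\|u(t_*)\|^2-\|u(1)\|^2\big)\ge\tfrac14\|u(t_*)\|^2.$$
Thus $E_p\ge K/8>3\Theta$. The estimator must therefore distinguish these two sequences of signs, for every unit vector $v\in Z$.

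*Indistinguishable signs.* Each stage ends with at least $L$ steps of zero data. The state after stage $i$ is therefore a continuous function $\mathcal S_i(s,\pm v)$ of the preceding state $s$ and the signed vector. Put $\bar s_0=0$ and define
$$\bar s_i(v)=\tfrac12\big(\mathcal S_i(\bar s_{i-1}(v),v)+\mathcal S_i(\bar s_{i-1}(v),-v)\big),$$
$$D_i(v)=\mathcal S_i(\bar s_{i-1}(v),v)-\mathcal S_i(\bar s_{i-1}(v),-v).$$
By induction, $\bar s_i$ is even and $D_i$ is odd. If $Km<\dim Z$, the Borsuk–Ulam theorem provides a unit vector $v\in Z$ with $D_1(v)=\dots=D_K(v)=0$. For this $v$, the state after stage $i$ is $\bar s_i(v)$ regardless of the signs. All sequences of signs then give the same $\eta$, a contradiction. Hence $Km\ge(2h)^{-d}$.

*Choice of $h$.* For $h\ge\sqrt\tau$, take $\ell$ as large as the bound of $M$ elements permits. This is possible because $M\ge C\log(1/\tau)$, and it gives $B\lesssim\max(1,h^{-d}/M)$. Condition (6.1) then holds for a dyadic $h$ comparable to, and sufficiently larger than,
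$$\max\big\{(K\tau)^{1/2},\ (K\tau/M)^{1/(d+2)}\big\}.$$
The hypothesis $\Theta\tau\le c$ ensures that $h\le\frac12$. Substituting into $Km\ge(2h)^{-d}$ proves the theorem. ∎

With $M=\infty$, the least memory compatible with bounded effectivity is therefore exactly of order $\tau^{-d/2}$. With $M\ll\tau^{-d/2}$, the theorem shows that memory proportional to the number of elements is not enough.

For any fixed finite set of accumulation exponents, the estimators of [3] are formed from finitely many running norms and so have bounded memory. Their worst-case effectivity is thus at least $c\tau^{-d/(d+2)}$, and the same holds for any other choice of continuous step-wise indicators.

## 7. Conclusions

Non-hierarchical spaces, inconsistent forms and arbitrary transfer operators do not prevent sharp error control in $L^\infty(L^2)$ or $L^2(H^1)$. The error is determined, to any prescribed relative accuracy and up to oscillation, by the last two time-steps and a coarse solution of the error equation. The dimension of that coarse problem is optimal as a function of the time-step.

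Some limitations remain. We have counted unknowns rather than arithmetic operations, the auxiliary linear systems of ordinary differential equations are taken to be integrated exactly, and the constants are not explicit. For decreasing time-steps, the background resolution uses knowledge of later steps. Theorem 4.5 requires a convex domain, although Theorem 3.8 does not. Finally, when every mesh has far fewer than $\tau^{-d/2}$ elements, we do not know whether the smaller memory allowed by Theorem 6.2 can be attained.
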